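\documentclass[11pt]{article}
\usepackage{latexsym, amssymb, amsmath, amsthm}

\def \F {{\mathbb F}}
\def \Z {{\mathbb Z}}
\def \V {{\mathbb V}}
\def \Tr {{\rm Tr}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}

\begin{document}

\begin{center}
{\Large \bf Bent functions from spread-like partitions\\[.2em]
by counting differences}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Meidl and Pirsic found partitions of $\F_{2^m}\times\F_{2^m}$ which in general
are not spreads, but still yield bent functions into $\Z_{2^k}$ and into every
other abelian group of order $2^k$. We prove their theorem with a short count
that uses only linear algebra over $\F_{2^k}$. The proof of bentness needs no
exponential sums and no dual functions. We also give short proofs of the
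accompanying results, that the polynomial examples are not partial spread
functions when $k<m$, and that the two partitions are dual to each other.
\end{abstract}

\section{Introduction}

A function $f$ from a finite abelian group $A$ to a finite abelian group $B$ is
{\it bent} if the equation
\begin{equation}
\label{def}
f(x+a)-f(x)=\delta
\end{equation}
has exactly $|A|/|B|$ solutions $x$ whenever $a\in A$ is nonzero and
$\delta\in B$. It is standard that this is equivalent to the definition by
characters, which asks that $|\sum_x\chi(x,f(x))|^2=|A|$ for all characters
$\chi$ of $A\times B$ that are nontrivial on $B$, and also to the graph of $f$
being a relative difference set, see \cite{p04}.

Here $A$ will be a vector space $\V_n$ of dimension $n=2m$ over $\F_2$. The
spread construction, which goes back to Dillon \cite{dillon}, gives bent
functions from $\V_n$ into any group of order $2^k$, $k\le m$. Meidl and Pirsic
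\cite{mp} discovered that spreads are not needed for this. For suitable
exponents $e$ and divisors $k$ of $m$, the function $\Tr^m_k(x^ey)$ remains bent
when its $2^k$ values are replaced, in any order, by the elements of an abelian
group of order $2^k$, for instance $\Z_{2^k}$. Its constant value on the
subspace $x=0$ may moreover be chosen freely.

The earlier proofs that we know all work with characters. In \cite{mp}, the
examples in polynomial form are derived from the characterization of generalized
bent functions in \cite{hmp} and an identity for duals from \cite{mes}, and the
general statement from the evaluation of two double exponential sums. Anbar and
Meidl \cite{am} extended the result to odd characteristic and introduced the
term {\it bent partition}. Wang, Fu and Wei \cite{wfw} gave a second proof by
means of vectorial dual-bent functions. It starts from the duals of the
component functions, obtains the character values of the sets of the partition
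by Fourier inversion, and then assembles the Walsh transform of the relabelled
function. Recently Kholosha and Pal \cite{kp} evaluated the Walsh transform
directly for a larger class of partitions.

In this article we simply count the solutions of (\ref{def}). For partial
spreads this was done by Kantor \cite{kantor}, who determines all intersection
numbers of the preimage sets from the subgroups of which they consist. Here we
have no such subgroups, and we do not determine intersection numbers. We use two
observations instead. First, it is enough to treat $\delta\ne0$, and then the
group, the labelling and $\delta$ enter only through one permutation of
$\F_{2^k}$ without fixed points. Second, for a shift $(a,b)$ with $a\ne 0$, the
two function values in (\ref{def}) are independent as $y$ varies, unless $x$
lies on the line $\F_{2^k}a$. On that line only one linear equation in one
unknown remains.

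Section \ref{prel} fixes the notation. Section \ref{count} contains the count,
Proposition \ref{key}, and its application to the functions in polynomial form.
In Section \ref{partition} we read off the theorem on the partitions and
identify the duals of the Boolean functions. Theorems \ref{main},
\ref{partithe} and \ref{boolean} below contain Theorems 1, 2 and 3 of \cite{mp},
respectively. The results are due to Meidl and Pirsic, and our contribution is
the proof.

\section{Preliminaries}
\label{prel}

For a divisor $k$ of $m$ we put
\[ q=2^k,\qquad K=\F_q,\qquad L=\F_{2^m},\qquad \lambda=|L|/q. \]
We write $T=\Tr^m_k$ for the trace from $L$ to $K$, and $\Tr_m$, $\Tr_k$ for the
absolute traces, so that $\Tr_m=\Tr_k\circ T$. Every power of $0\in L$ is
understood to be $0$.

The count rests on the following fact. It holds because the trace form is
nondegenerate, so that the linear maps in question are surjective.
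\begin{itemize}
\item[(T)] If $w\in L$ is nonzero, then $y\mapsto T(wy)$ takes each value in $K$
exactly $\lambda$ times on $L$. If $w,w'$ are linearly independent over $K$,
then $y\mapsto (T(wy),T(w'y))$ takes each value in $K^2$ exactly $\lambda/q$
times.
\end{itemize}

The parameters of \cite{mp} are the following, and they are in force in all
theorems and corollaries below. Let $m\ge1$ and $j\ge0$ satisfy
$\gcd(2^m-1,2^j+1)=1$, and let $k=\gcd(m,j)$, that is,
$\gcd(2^m-1,2^j-1)=2^k-1$. The integer $e=2^m-2^j-2$ is congruent to $-(2^j+1)$
modulo $2^m-1$, so it has an inverse $d$ modulo $2^m-1$. Thus $x^e$ and $x^d$
permute $L$. Since $c^{2^j}=c$ on $K$, we have
\begin{equation}
\label{ed}
c^e=1/c^2\quad\mbox{and}\quad c^d=1/\sqrt{c}\qquad\mbox{for all } c\in K^*.
\end{equation}

\section{$\Z_{2^k}$-bent functions from a count}
\label{count}

Let $P$ be a permutation of $L$ with $P(0)=0$ such that, for some automorphism
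$\sigma$ of $K$,
\begin{equation}
\label{hom}
P(cx)=P(x)/\sigma(c)\qquad\mbox{for all } c\in K^*,\ x\in L.
\end{equation}
By (\ref{ed}), both $P(x)=x^e$ and $P(x)=x^d$ are of this kind.

\begin{proposition}
\label{key}
Let $F:L\times L\rightarrow K$ be constant on $\{0\}\times L$, and let
$F(x,y)=T(P(x)y)$ for $x\ne0$. Then $g\circ F$ is bent for every bijection $g$
from $K$ to an abelian group $B$.
\end{proposition}
{\it Proof.}
Fix $(a,b)\ne(0,0)$. We have to show that $g(F(x+a,y+b))-g(F(x,y))$ takes each
value $\delta\in B$ exactly $|L|\lambda$ times. It suffices to do so for
$\delta\ne0$, as the remaining $|L|\lambda$ points then give the value $0$.
For $\delta\ne0$, the permutation $\rho(s)=g^{-1}(\delta+g(s))$ of $K$ has no
fixed point, and the equation to be solved is
\begin{equation}
\label{eq}
F(x+a,y+b)=\rho(F(x,y)).
\end{equation}
{\it Case 1:} $a=0$. \\
Then $b\ne0$, and no solution has $x=0$. The solutions with $F(x,y)=s$ are given
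by
\[ T(P(x)b)=\rho(s)-s,\qquad T(P(x)y)=s. \]
By (T), the first equation holds for $\lambda$ elements $x$, all nonzero, and
for each of them the second holds for $\lambda$ elements $y$. Summing over $s$
gives $q\lambda^2=|L|\lambda$ solutions. \\[.4em]
{\it Case 2:} $a\ne0$. \\
We sort the solutions by the position of $x$ relative to the line $Ka$.
\begin{itemize}
\item[(i)] Let $x\notin Ka$. Then $x$ and $x+a$ are linearly independent over
$K$. So are $P(x)$ and $P(x+a)$, because by (\ref{hom}) the bijection $P$
permutes the one-dimensional $K$-subspaces of $L$. By (T), each of the $q$ pairs
$(s,\rho(s))$ equals $(F(x,y),F(x+a,y+b))$ for $\lambda/q$ elements $y$. So each
such $x$ gives $\lambda$ solutions.

\item[(ii)] Let $x\in\{0,-a\}$. As $y$ varies, one side of (\ref{eq}) is
constant and the other takes every value $\lambda$ times. Again each $x$ gives
$\lambda$ solutions.

\item[(iii)] Let $x=ca$ with $c\in K\setminus\{0,-1\}$. Put $r=T(P(a)b)$ and
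$s=F(x,y)$. By (\ref{hom}) we have $T(P(a)y)=\sigma(c)s$, and (\ref{eq}) becomes
\[ \frac{\sigma(c)s+r}{\sigma(c)+1}=\rho(s),\qquad\mbox{that is,}\qquad
\sigma(c)=\frac{r-\rho(s)}{\rho(s)-s}. \]
For each $s\in K$ the last equation has exactly one solution $c\in K$. The
excluded values $c=0$ and $c=-1$ arise precisely for the two distinct elements
$s=\rho^{-1}(r)$ and $s=r$. This leaves $q-2$ pairs $(c,s)$, and by (T) each of
them comes from $\lambda$ elements $y$.
\end{itemize}
Altogether there are $(|L|-q)\lambda+2\lambda+(q-2)\lambda=|L|\lambda$ solutions.
\hfill$\Box$

\begin{remark}
The proof shows where the resemblance to a spread comes from. On the subspace
$Ka\times L$, the function $F$ is the slope of the point $(\sigma(c),T(P(a)y))$
of the plane $K^2$, where $x=ca\ne0$. So a derivative in direction $(a,b)$ meets
one copy of the Desarguesian spread of $K^2$, and is balanced outside
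$Ka\times L$ by independence. The related idea of lifting spreads from factor
groups is used in \cite{jl} to construct packings of partial difference sets.
\end{remark}

The functions in polynomial form correspond to two particular choices of $g$.

\begin{theorem}
\label{main}
For every basis $\alpha_0,\ldots,\alpha_{k-1}$ of $K$ over $\F_2$, the functions
\[ f_1(x,y)=\sum_{i=0}^{k-1}\Tr_m(\alpha_ixy^d)2^i,\qquad
   f_2(x,y)=\sum_{i=0}^{k-1}\Tr_m(\alpha_i^{-e}x^ey)2^i \]
from $L\times L$ to $\Z_{2^k}$ are bent.
\end{theorem}
{\it Proof.}
The elements $\alpha_i^{-e}=\alpha_i^2$ also form a basis. Hence
$g_1(s)=\sum_i\Tr_k(\alpha_is)2^i$ and $g_2(s)=\sum_i\Tr_k(\alpha_i^2s)2^i$ are
bijections from $K$ to $\Z_{2^k}$. We have $f_1=g_1(T(xy^d))$ and
$f_2=g_2(T(x^ey))$, so Proposition \ref{key} applies, for $f_1$ with the
variables interchanged.
\hfill$\Box$\\[.5em]
In the partial spread constructions of \cite[Section 2]{mp}, every nonzero value
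is taken on the whole of $W\setminus\{0\}$ for some $m$-dimensional
$\F_2$-subspace $W$. As in \cite{mp}, we exclude this with the algebraic degree.
A parity argument handles $f_1$ and $f_2$ at once.

\begin{corollary}
\label{nospread}
If $k<m$, then $f_1$ and $f_2$ are not partial spread functions. In particular,
whenever $3$ divides $m$, there is a bent function from $\V_{2m}$ to
$\Z_{2^{m/3}}$ which is not a partial spread function.
\end{corollary}
{\it Proof.}
We may assume that $0<j<m$ and $0<e,d<2^m-1$. In this range, the integers of
binary weight greater than $m-2$ are those congruent to some $-2^i$ modulo
$2^m-1$. This set of residues is closed under inversion. It does not contain
$e=(2^m-1)-2^j-1$, which has weight $m-2$, so it does not contain $d$ either.
Hence every binary digit of $f_1$ and $f_2$ has algebraic degree less than $m$,
and therefore takes the value $1$ an even number of times on each
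$m$-dimensional subspace $W$. If $f_1$ or $f_2$ were a nonzero constant on
$W\setminus\{0\}$, then, as both vanish at $0$, some digit would take the value
$1$ exactly $2^m-1$ times on $W$, a contradiction.

For the last assertion take $j=k=m/3$. Then $2^m-1\equiv-2\bmod 2^j+1$, so
$\gcd(2^m-1,2^j+1)=1$.
\hfill$\Box$

\section{The partitions and their duality}
\label{partition}

Let $U=\{0\}\times L$ and $V=L\times\{0\}$. The other sets of the two partitions
in \cite{mp} are, for $\gamma\in K$,
\begin{align*}
\mathcal{A}(\gamma) & =\bigcup_{T(s)=\gamma}\{(x,sx^{-e}):x\in L^*\}
 =\{(x,y):x\ne0,\ T(x^ey)=\gamma\}, \\
\mathcal{B}(\gamma) & =\bigcup_{T(s)=\gamma}\{(sy^{-d},y):y\in L^*\}
 =\{(x,y):y\ne0,\ T(xy^d)=\gamma\}.
\end{align*}
They are considered there for $j=k$, a restriction which we do not need.

\begin{theorem}
\label{partithe}
Let $B$ be an abelian group of order $2^k$, for instance $\Z_{2^k}$, let
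$g:K\rightarrow B$ be a bijection, and let $\beta\in B$. Then the following two
functions from $L\times L$ to $B$ are bent:
\begin{itemize}
\item[-] $f_A$, equal to $g(\gamma)$ on each $\mathcal{A}(\gamma)$ and to
$\beta$ on $U$;
\item[-] $f_B$, equal to $g(\gamma)$ on each $\mathcal{B}(\gamma)$ and to
$\beta$ on $V$.
\end{itemize}
\end{theorem}
{\it Proof.}
This is Proposition \ref{key} with the constant $g^{-1}(\beta)$. For $f_A$ take
$P(x)=x^e$. For $f_B$ take $P(x)=x^d$ and interchange the variables.
\hfill$\Box$\\[.5em]
We turn to the Boolean functions and their duals. The Walsh transform
$\mathcal{W}_f(w)=\sum_z(-1)^{f(z)+\langle w,z\rangle}$ enters only now, because
the dual $f^*$ of a Boolean bent function is defined by
$\mathcal{W}_f(w)=2^m(-1)^{f^*(w)}$. By Fourier inversion, $f^{**}=f$. On
$L\times L$ we use the inner product $\langle(u,v),(x,y)\rangle=\Tr_m(ux+vy)$.
The following lemma is well known.

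\begin{lemma}
\label{normal}
If a Boolean bent function $f$ on $\V_{2m}$ has the constant value $\epsilon$ on
an $m$-dimensional subspace $W$, then $f^*$ has the constant value $\epsilon$ on
$W^\perp$.
\end{lemma}
{\it Proof.}
We have $\sum_{w\in W^\perp}\mathcal{W}_f(w)=2^m\sum_{z\in W}(-1)^{f(z)}
=2^{2m}(-1)^\epsilon$, and each of the $2^m$ terms on the left is $\pm2^m$.
\hfill$\Box$

\begin{theorem}
\label{boolean}
Let $h:K\rightarrow\F_2$ take the value $1$ exactly $2^{k-1}$ times, and let
$\epsilon\in\F_2$. The following Boolean functions are bent, and each is the
dual of the other:
\begin{itemize}
\item[I.] $f$, equal to $h(\gamma)$ on each $\mathcal{A}(\gamma)$ and to
$\epsilon$ on $U$;
\item[II.] $\tilde f$, equal to $h(\gamma^2)$ on each $\mathcal{B}(\gamma)$ and
to $\epsilon$ on $V$.
\end{itemize}
Thus any $2^{k-1}$ of the sets $\mathcal{A}(\gamma)$, with or without $U$, form
the support of a bent function, so do any $2^{k-1}$ of the sets
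$\mathcal{B}(\gamma)$, with or without $V$, and duality interchanges the two
classes.
\end{theorem}
{\it Proof.}
Each of $h(\gamma)$ and $h(\gamma^2)$ is the first coordinate of a bijection
from $K$ to $\F_2^k$. By (\ref{def}), a coordinate of a bent function is bent,
so $f$ and $\tilde f$ are bent by Theorem \ref{partithe}.

Lemma \ref{normal} gives $f^*=\epsilon$ on $U^\perp=V$. Now let
$(u,v)\in\mathcal{B}(\gamma)$. As $v\ne0$, the points of $U$ contribute $0$ to
$\mathcal{W}_f(u,v)$ for either value of $\epsilon$. To find $f^*(u,v)$ we may
therefore assume that $\epsilon=h(\gamma^2)$. The set
\[ W=\{(cv^d,y)\;:\;c\in K,\ y\in L,\ T(vy)=c^2\gamma^2\} \]
is an $\F_2$-subspace with $q\lambda=2^m$ elements. Since $(cv^d)^e=v/c^2$ for
$c\ne0$, it lies in $U\cup\mathcal{A}(\gamma^2)$, so $f=h(\gamma^2)$ on $W$.
Moreover $(u,v)\in W^\perp$, because on $W$ we have
$\Tr_m(ucv^d+vy)=\Tr_k(c\gamma+c^2\gamma^2)=0$. By Lemma \ref{normal},
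$f^*(u,v)=h(\gamma^2)$.
\hfill$\Box$

\begin{remark}
The proof of Proposition \ref{key} uses neither the characteristic nor the
commutativity of $B$. It holds as written for any finite fields $K\subseteq L$
and any group $B$ of order $|K|$, with (\ref{def}) as the definition of
bentness, as in \cite{kantor}. In particular it also applies to the generalized
Desarguesian spreads in odd characteristic of \cite{am}. The partitions given by
permutations with property (\ref{hom}) are not new, as they belong to the class
treated in \cite{kp}.
\end{remark}

\end{document}
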